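\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Entropy rigidity without maximal submanifolds]{Entropy rigidity in ${\rm SO}(p,q+1)$-higher Teichm\"uller spaces without maximal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazzoli and Viaggi showed that a convex cocompact representation of a closed aspherical $p$-manifold group in ${\rm SO}(p,q+1)$ reaches the maximal entropy $p-1$ exactly when it preserves a totally geodesic $\mb{H}^p\subset\mb{H}^{p,q}$. Their proof rests on the asymptotic Plateau problem in $\mb{H}^{p,q}$ and on the rigidity theorem of Ledrappier and Wang. We give a short proof that uses neither: it applies the second derivative test, at one point, to the total mass of the Patterson--Sullivan density. The argument also characterizes maximal entropy for arbitrary convex cocompact groups.
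\end{abstract}

\maketitle

\section{Introduction}

The entropy $\delta$ of a convex cocompact group of isometries of $\mb{H}^p$ can be read off from a single function, the total mass $F$ of its Patterson--Sullivan density \cite{Pat,Sul}:
\begin{enumerate}[(a)]
\item \emph{Invariance:} $F$ is positive and descends to the quotient.
\item \emph{Eigenvalue:} $F$ solves $\Delta F=\delta(\delta+1-p)F$.
\item \emph{Maximum:} $F$ attains its supremum, and hence $\delta\le p-1$.
\end{enumerate}

In this paper we carry this argument over to the pseudo-Riemannian hyperbolic space $\mb{H}^{p,q}$, where it yields an elementary proof of the entropy rigidity theorem of Mazzoli and Viaggi \cite[Theorem~4]{MV}. We fix the terminology, state and discuss the results, and then describe the idea of the proof.

\subsection*{Convex cocompactness}
Let $p\ge2$ and $q\ge0$, and let $\mb{R}^{p,q+1}$ be $\mb{R}^{p+q+1}$ with the standard bilinear form $\ip{\bullet}{\bullet}$ of signature $(p,q+1)$. Its negative lines form the space $\mb{H}^{p,q}\subset\mb{P}(\mb{R}^{p,q+1})$. The \emph{pseudo-distance} is
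\[
d_{\mb{H}^{p,q}}([x],[y]):={\rm arccosh}\max\{1,|\ip{x}{y}|\},\qquad \ip{x}{x}=\ip{y}{y}=-1 .
\]
A \emph{totally geodesic copy of $\mb{H}^p$} is the set of negative lines in a subspace of signature $(p,1)$.

A representation $\rho:\Gamma\to{\rm SO}(p,q+1)$ of an infinite group is \emph{convex cocompact}, in the sense of Danciger, Gu\'eritaud, and Kassel \cite{DGK18}, if $\Gamma$ acts properly discontinuously and cocompactly on a closed subset $K\subset\mb{H}^{p,q}$ with non-empty interior such that:
\begin{itemize}
\item The closure $\overline K$ in projective space is a convex subset of an affine chart.
\item The \emph{limit set} $\overline K-K$ contains no non-trivial projective segment.
\end{itemize}
In this case $\Gamma$ is word-hyperbolic and the limit set is a copy of its Gromov boundary \cite[Theorem~1.24]{DGK24}. All we need from this is that the limit set has at least two points. The \emph{entropy} of $\rho$ is
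\[
\delta_\rho:=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma\mid d_{\mb{H}^{p,q}}(o,\rho(\gamma)o)\le R\},
\]
where $o\in K$ is any point in the convex hull of the limit set (see \cite{GM,MV}).

\subsection*{Entropy rigidity}
The result that we reprove is the following.

\begin{thm}[Mazzoli--Viaggi]\label{thm:main}
Let $\Gamma$ be a group of cohomological dimension $p$, for instance the fundamental group of a closed aspherical $p$-manifold. Every convex cocompact representation $\rho:\Gamma\to{\rm SO}(p,q+1)$ satisfies
\[
\delta_\rho\le p-1 .
\]
Equality holds exactly when some totally geodesic copy of $\mb{H}^p$ is $\rho$-invariant.
\end{thm}

One more paragraph removes the hypothesis on the group.

\begin{thm}\label{thm:general}
Let $\rho:\Gamma\to{\rm SO}(p,q+1)$ be a convex cocompact representation of any infinite group. Then $\delta_\rho\le p-1$, and equality holds exactly when $\rho(\Gamma)$ preserves a totally geodesic copy of $\mb{H}^p$ and acts cocompactly on it.
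\end{thm}

Comments:
\begin{itemize}
\item The inequality is due to Glorieux and Monclair \cite{GM}, who settled the equality case for surface groups in $\mb{H}^{2,1}$ and asked about higher dimensions. For $p=2$, Theorem~\ref{thm:main} is due to Collier, Tholozan, and Toulisse \cite{CTT}.
\item The proof in \cite{MV} starts from the invariant maximal $p$-submanifold constructed by Seppi, Smith, and Toulisse \cite{SST}. It compares the intrinsic and extrinsic distances, bounds the Ricci curvature from below, and concludes with the Bishop--Gromov inequality and the rigidity theorem of Ledrappier and Wang \cite{LW}. None of these steps occurs here.
\item In \cite{MV} the theorem is phrased for closed orientable $p$-manifold groups, and cohomological dimension $p$ is a standing assumption. We use that assumption only to show that an invariant $\mb{H}^p$ forces $\delta_\rho=p-1$. It cannot be dropped there: for $p\ge3$, a Schottky subgroup of ${\rm SO}(p,1)$ is the fundamental group of a connected sum of copies of $\mb{S}^1\times\mb{S}^{p-1}$.
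\item Kim and Zimmer \cite{KZ} prove a related rigidity theorem for projective Anosov groups whose limit set is a Lipschitz manifold, under strong irreducibility hypotheses. Their method is strict convexity of critical exponents.
\item The results of \cite{MV} on volume and diameter are separate from Theorem~\ref{thm:main}, and we do not discuss them.
\end{itemize}

\subsection*{A maximum principle for saddle points}
Both theorems come from the next estimate.

\begin{thm}\label{thm:key}
Let $\rho$ be convex cocompact with $\delta_\rho>0$. Suppose that the restriction of $\ip{\bullet}{\bullet}$ to the span of the limit set, which may be degenerate, has $a$ positive and $b+1$ negative squares. Then $\delta_\rho\le a-1$, and the inequality is strict if $b>0$.
\end{thm}

Comments:
\begin{itemize}
\item The function $F$ is strictly convex along timelike geodesics, so step (c) must be performed at a saddle point rather than at a maximum. We find the saddle by \emph{maximizing $F$ among the points of the convex hull where its gradient is not timelike}. This is the new step.
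\item The other ingredients are known. Conformal densities in $\mb{H}^{p,q}$ were constructed in \cite{GM}, following Patterson \cite{Pat}. The barycenter and the quadratic form in Lemma~\ref{lem:derivatives} are analogs of those of Besson, Courtois, and Gallot \cite{BCG}. In Riemannian geometry, Connell, McReynolds, and Wang \cite{CMW} use the gradient and Hessian of the total mass to compare critical exponent and homological dimension. The fact that projection to a maximal positive subspace does not shorten spacelike vectors, which gives our final inequality, is also used in \cite[Section~2]{MV}.
\end{itemize}

\section{An invariant function}

The purpose of this section is to construct $F$. The material is standard, and we include the proofs to keep the paper self-contained. Fix a convex cocompact representation $\rho$, write $\delta:=\delta_\rho$, and let $|\bullet|$ be the Euclidean norm of $\mb{R}^{p+q+1}$.

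\subsection{The convex hull}
The set $\overline K$ is the projectivization of a closed convex cone $\mc{K}$ that contains no line. We let $\gamma\in\Gamma$ act on $\mb{R}^{p,q+1}$ by whichever of $\pm\rho(\gamma)$ preserves $\mc{K}$. Put
\[
\Lambda:=\{\theta\in\mc{K}\mid\ip{\theta}{\theta}=0,\ |\theta|=1\},
\]
and let $\mc{L}\subset\mc{K}$ be the convex cone generated by $\Lambda$. It is $\Gamma$-invariant, and it is closed because the convex hull of $\Lambda$ is compact and avoids $0$. Define
\begin{align*}
C&:=\{x\in\mc{L}\mid\ip{x}{x}=-1\},\\
\Omega&:=\{x\mid\ip{x}{x}=-1,\ \ip{x}{\theta}<0\text{ for all }\theta\in\Lambda\}.
\end{align*}
The set $\Omega$ is invariant and open in the quadric $\{\ip{x}{x}=-1\}$. The set $C$ is identified with a closed invariant subset of $K$, so the action on $C$ is proper and cocompact.

For distinct $\theta,\theta'\in\Lambda$ we have $2\ip{\theta}{\theta'}=\ip{\theta+\theta'}{\theta+\theta'}\le0$, and equality would put a segment in the limit set. Thus
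\begin{equation}\label{eq:negative}
\ip{\theta}{\theta'}<0 .
\end{equation}
In particular $C\ne\emptyset$. Each point of $C$ is a positive combination of at least two distinct elements of $\Lambda$, so \eqref{eq:negative} also gives $C\subset\Omega$. Fix $o\in C$. For every $\theta\in\Lambda$, the set $C$ contains the ray
\begin{equation}\label{eq:ray}
r_\theta(t):=e^{-t}\,o+\frac{\sinh t}{|\ip{o}{\theta}|}\,\theta,\qquad t\ge0 .
\end{equation}

\begin{lem}\label{lem:exponent}
The entropy $\delta$ is finite, and it is the exponent of convergence of the series $\sum_{\gamma\in\Gamma}|\gamma o|^{-s}$.
\end{lem}

\begin{proof}
We have $|\gamma o|\ge1$, and $|\gamma o|\to\infty$ by properness. As $\ip{o}{\bullet}<0$ on $\mc{L}-\{0\}$, the ratio $|\ip{o}{y}|/|y|$ stays between two positive constants there. Hence $d_{\mb{H}^{p,q}}(o,\gamma o)=\log|\gamma o|+O(1)$, which gives the second assertion.

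If $|\gamma o-\gamma'o|\le1$, then $|2+2\ip{o}{\gamma^{-1}\gamma'o}|\le1$, and this confines $\gamma^{-1}\gamma'$ to a fixed finite set. So a set of Euclidean diameter $1$ contains $\gamma o$ for boundedly many $\gamma$, and $\delta\le p+q+1$.
\end{proof}

\subsection{The Patterson measure}

\begin{pro}[cf.\ \cite{Pat,GM}]\label{pro:patterson}
If $\delta>0$, there is a probability measure $\nu$ with support $\Lambda$ such that the smooth positive function
\[
F:\Omega\to\mb{R},\qquad F(x):=\int_\Lambda|\ip{x}{\theta}|^{-\delta}\,d\nu(\theta),
\]
is $\Gamma$-invariant.
\end{pro}

\begin{proof}
Let $0<\epsilon<\delta$. The series of Lemma~\ref{lem:exponent} diverges at $\delta-\epsilon$ and converges at $\delta+\epsilon$. So, for $T$ large enough, the weight $h(r):=\min\{r^\epsilon,Tr^{-\epsilon}\}$ satisfies
\[
1/\epsilon\le W:=\sum_{\gamma}h(|\gamma o|)\,|\gamma o|^{-\delta}<\infty .
\]
For each $\gamma$, place the mass $h(|\gamma o|)|\gamma o|^{-\delta}/W\le\epsilon$ at the point $\gamma o/|\gamma o|$. This defines a probability measure $\nu_\epsilon$ on the compact set $\{y\in\mc{L}\mid|y|=1\}$. Let $\nu$ be a weak limit along a sequence $\epsilon\to0$. The individual masses tend to $0$, and $\ip{y}{y}=-|\gamma o|^{-2}$ at $y=\gamma o/|\gamma o|$. Hence $\nu$ is carried by $\Lambda$.

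For $x\in\Omega$, the value $F(x)$ is the limit of
\[
F_\epsilon(x):=\int|\ip{x}{y}|^{-\delta}\,d\nu_\epsilon(y)=\frac1W\sum_\gamma h(|\gamma o|)\,|\ip{x}{\gamma o}|^{-\delta}.
\]
Let $g\in\Gamma$, and let $k$ bound the operator norms of $g$ and $g^{-1}$. After reindexing, $F_\epsilon(gx)$ is the same sum with the weights $h(|g\gamma o|)$. These differ from $h(|\gamma o|)$ by factors in $[k^{-\epsilon},k^\epsilon]$, so $F(gx)=F(x)$ in the limit.

If some $\theta\in\Lambda$ were outside the support of $\nu$, then \eqref{eq:negative} and \eqref{eq:ray} would give $|\ip{r_\theta(t)}{\bullet}|\to\infty$ uniformly on the support, and so $F(r_\theta(t))\to0$. This is impossible, because $F$ has a positive minimum on $C$ by cocompactness.
\end{proof}

\section{A maximum principle}\label{sec:max}

This section contains the proof of Theorem~\ref{thm:key}. We assume that $\delta>0$.

\subsection{The span of the limit set}
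Let $E:={\rm Span}(\Lambda)$ and $E_0:=E\cap E^\perp$. The space $V:=E/E_0$ carries a non-degenerate form of signature $(a,b+1)$ and an isometric action of $\Gamma$. Throughout the section we replace $\Lambda$, $\nu$, $\mc{L}$, $C$, and $\Omega\cap E$ by their images in $V$, which we still call $\Lambda$, $\nu$, $\mc{L}$, $C$, and $\Omega$. Scalar products are unchanged, so $\mc{L}$, $C$, $\Omega$, and $F$ are obtained from $\Lambda$ and $\nu$ by the same formulas as before. We use only the following properties:
\begin{itemize}
\item The support $\Lambda$ of $\nu$ is a compact set of isotropic vectors that spans $V$.
\item The function $F$ and the non-empty set $C\subset\Omega$ are $\Gamma$-invariant.
\item Some compact subset of $C$ meets every orbit in $C$.
\end{itemize}

\subsection{Gradient and Hessian}
For $x\in\Omega$, the tangent space $T_x\Omega=x^\perp\subset V$ has signature $(a,b)$. Gradients and Hessians refer to this pseudo-Riemannian metric. The geodesic $c_w$ with initial velocity $w\in T_x\Omega$ solves $c_w''=\ip{w}{w}\,c_w$ in $V$.

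For $\theta\in\Lambda$, the orthogonal projection of $\theta/|\ip{x}{\theta}|$ to $T_x\Omega$ is
\[
v_x(\theta):=\frac{\theta}{|\ip{x}{\theta}|}-x,\qquad\text{and}\qquad\ip{v_x(\theta)}{v_x(\theta)}=1 .
\]
Let $\mu_x$ be the image under $v_x$ of the measure $|\ip{x}{\theta}|^{-\delta}d\nu(\theta)$. Its mass is $F(x)$, and its support $v_x(\Lambda)$ spans $T_x\Omega$. Therefore the quadratic form
\[
Q_x(w):=\int\ip{v}{w}^2\,d\mu_x(v)
\]
is \emph{positive definite} on $T_x\Omega$.

\begin{lem}\label{lem:derivatives}
For $x\in\Omega$ and $w\in T_x\Omega$ we have
\begin{align}
\nabla F(x)&=\delta\int v\,d\mu_x(v),\label{eq:gradient}\\
\nabla^2F(w,w)&=\delta\,\big((\delta+1)\,Q_x(w)-F(x)\ip{w}{w}\big).\label{eq:hessian}
\end{align}
\end{lem}

\begin{proof}
Fix $\theta\in\Lambda$, and put $v:=v_x(\theta)$ and $\ell(t):=-\ip{c_w(t)}{\theta}$. At $t=0$ we have $\ell'=-\ip{v}{w}\ell$ and $\ell''=\ip{w}{w}\ell$, so that
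\[
(\ell^{-\delta})'=\delta\,\ell^{-\delta}\ip{v}{w},\qquad
(\ell^{-\delta})''=\delta\,\ell^{-\delta}\big((\delta+1)\ip{v}{w}^2-\ip{w}{w}\big).
\]
Now integrate against $\nu$.
\end{proof}

For $x\in C$, call $w\in T_x\Omega$ \emph{inward} if $c_w(t)\in C$ for all small $t\ge0$.

\begin{lem}\label{lem:inward}
Let $x\in C$. Then $\nabla F(x)$ is inward. If $\nabla F(x)=0$, every vector of $T_x\Omega$ is inward.
\end{lem}

\begin{proof}
Let $P\subset T_x\Omega$ be the convex cone generated by $v_x(\Lambda)$. Every $w\in P$ has the form $y-\kappa x$ with $y\in\mc{L}$ and $\kappa\ge0$. For small $t\ge0$, the point $c_w(t)$ is a positive multiple of
\[
x+\tau w=(1-\tau\kappa)\,x+\tau y\in\mc{L}
\]
for some small $\tau\ge0$. So all vectors of $P$ are inward.

By \eqref{eq:gradient}, $\nabla F(x)$ is a positive multiple of the barycenter of $\mu_x$, which lies in the convex hull of the compact set $v_x(\Lambda)$. Hence $\nabla F(x)\in P$. If $P\ne T_x\Omega$, some non-zero linear form is non-negative on $P$. It does not vanish identically on the support of $\mu_x$, which spans $T_x\Omega$. Its $\mu_x$-integral is then positive, and $\nabla F(x)\ne0$.
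\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
Put $N:=\ip{\nabla F}{\nabla F}$ and consider
\[
Z:=\{x\in C\mid N(x)\ge0\}.
\]
This set is not empty. Indeed, at a minimum point of $F|_C$ the derivative of $F$ in the inward direction $\nabla F$ is non-negative, and this derivative is $N$. As $Z$ is invariant and closed in $C$, cocompactness shows that $F|_Z$ attains its maximum. Let $x\in Z$ be any point where it does.

\begin{claim}\label{claim:critical}
We have $\nabla F(x)=0$.
\end{claim}

\begin{proof}[Proof of Claim A]
Suppose that $w:=\nabla F(x)\neq0$, and let $c:=c_w$. By Lemma~\ref{lem:inward}, $c(t)\in C$ for small $t>0$. We contradict the choice of $x$ by showing that
\begin{equation}\label{eq:better}
N(c(t))>0\quad\text{and}\quad F(c(t))>F(x)\qquad\text{for small }t>0 .
\end{equation}
If $N(x)>0$, this is clear from $(F\circ c)'(0)=N(x)$. If $N(x)=0$, then $w$ is isotropic, and \eqref{eq:hessian} gives $\nabla^2F(w,w)=\delta(\delta+1)Q_x(w)>0$. In this case \eqref{eq:better} follows from
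\[
(N\circ c)'(0)=2\,\nabla^2F(w,w),\qquad (F\circ c)'(0)=0,\qquad(F\circ c)''(0)=\nabla^2F(w,w).\qedhere
\]
\end{proof}

Since $Q_x$ is positive definite, the spectral theorem provides a basis of $T_x\Omega$ that is orthogonal for both $Q_x$ and $\ip{\bullet}{\bullet}$. We rescale it and write it as $e_1,\dots,e_a,n_1,\dots,n_b$, with $\ip{e_i}{e_i}=1$ and $\ip{n_j}{n_j}=-1$. By \eqref{eq:hessian}, it also diagonalizes the Hessian of $F$ at $x$.

\begin{claim}\label{claim:concave}
We have $\nabla^2F(e_i,e_i)\le0$ for $i=1,\dots,a$.
\end{claim}

\begin{proof}[Proof of Claim B]
Let $\lambda:=\nabla^2F(e_i,e_i)$ and $c:=c_{e_i}$. By Claim~\ref{claim:critical} and Lemma~\ref{lem:inward}, $c(t)\in C$ for small $t>0$. The field $\nabla F$ vanishes at $x$, and its covariant derivative along $e_i$ is $\lambda e_i$ because the Hessian is diagonal. Therefore
\[
N(c(t))=\lambda^2t^2+O(t^3),\qquad F(c(t))=F(x)+\tfrac12\lambda t^2+O(t^3).
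\]
If $\lambda>0$, then \eqref{eq:better} holds, which again contradicts the choice of $x$.
\end{proof}

By \eqref{eq:hessian}, Claim~\ref{claim:concave} says that $Q_x(e_i)\le F(x)/(\delta+1)$. On the other hand, every $v$ in the support of $\mu_x$ satisfies
\[
1=\ip{v}{v}=\sum_{i=1}^a\ip{v}{e_i}^2-\sum_{j=1}^b\ip{v}{n_j}^2 .
\]
Integrating against $\mu_x$, we obtain
\[
F(x)+\sum_{j=1}^bQ_x(n_j)=\sum_{i=1}^aQ_x(e_i)\le\frac{a}{\delta+1}\,F(x).
\]
Each $Q_x(n_j)$ is positive. Hence $\delta+1\le a$, with strict inequality if $b>0$. This proves Theorem~\ref{thm:key}.\qed

\section{Entropy rigidity}

It remains to deduce Theorems~\ref{thm:main} and~\ref{thm:general} from Theorem~\ref{thm:key}. We return to the space $\mb{R}^{p,q+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\delta\ge p-1$, so that $\delta>0$. The span $E$ of the limit set contains a positive semidefinite subspace of dimension $a+\dim E_0$, and such subspaces of $\mb{R}^{p,q+1}$ have dimension at most $p$. Theorem~\ref{thm:key} gives
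\[
p\le\delta+1\le a\le p-\dim E_0 .
\]
So $\delta=p-1$, $a=p$, and $E_0=0$. The strictness in Theorem~\ref{thm:key} then forces $b=0$. Thus the invariant subspace $E$ has signature $(p,1)$, and it defines an invariant totally geodesic copy of $\mb{H}^p$. This proves the inequality and the rigidity.

Conversely, let $U$ be an invariant subspace of signature $(p,1)$, and let $H$ be the corresponding copy of $\mb{H}^p$. The complement $U^\perp$ is invariant and negative definite. By cocompactness, the projection to $U^\perp$ is therefore bounded on $C$. Applied to the rays \eqref{eq:ray}, this shows that $\Lambda\subset U$. Hence $[o]\in H$, the action on $H$ is proper because $|\gamma o|\to\infty$, and $\delta$ is its usual critical exponent.

A group of cohomological dimension $p$ is torsion-free, so $H/\Gamma$ is an aspherical $p$-manifold with fundamental group $\Gamma$. The fundamental group of a non-compact aspherical $p$-manifold has cohomological dimension less than $p$ \cite[Proposition~VIII.8.1]{Bro}, so $H/\Gamma$ is compact. The orbits of $\Gamma$ then grow like the volume of balls in $\mb{H}^p$, that is, $\delta=p-1$.
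\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In the previous proof, the cohomological dimension served only to show that $H/\Gamma$ is compact. So we just have to check that, if $\delta=p-1$, the action on the copy of $\mb{H}^p$ defined by $E$ is cocompact.

In the notation of Section~\ref{sec:max}, we now have $V=E$, the domain $\Omega$ is a sheet of the hyperboloid of $E$, and $Z=C$. The trace of $Q_x$ is $F(x)$, so \eqref{eq:hessian} gives $\Delta F=\delta(\delta+1-p)F=0$. Let $x$ be a maximum point of $F|_C$. By Claim~\ref{claim:critical} and Lemma~\ref{lem:inward}, all directions at $x$ are inward, so the convex set $C$ is a neighborhood of $x$. By the strong maximum principle, $F$ is constant near $x$. The maximum points of $F|_C$ thus form a non-empty open and closed subset of $\Omega\cong\mb{H}^p$. Hence $C=\Omega$, and $\Gamma$ acts cocompactly on it.
\end{proof}

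\end{document}
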